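\documentclass[11pt]{amsart}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\def\ot{\otimes}
\def\ol{\overline}

\begin{document}
\title[Local coactions and a Galois correspondence]{Local coactions and a Galois correspondence for infinite dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local coactions, that is, partial coactions whose domain need not be cut out by an idempotent. Those that are faithfully flat and Galois turn out to be restrictions of Hopf-Galois extensions. For an inner faithful outer coaction of any Hopf algebra $H$ with bijective antipode on a prime Goldie algebra, we show that the quotient ring is Galois over its coinvariants, and that the simple Artinian intermediate rings correspond bijectively to the right ideal coideals of $H$.
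\end{abstract}
\maketitle

\section*{Introduction}
Partial coactions of a Hopf algebra $H$ on an algebra $A$ are due to Caenepeel and Janssen \cite{CJ}, who used them to carry the partial Galois theory of \cite{DFP} over to Hopf algebras. Their main tool is a coring that is a direct factor of $A\ot H$. As they point out, this confines the theory to domains given by idempotents. Alves and Batista \cite{AB} later constructed enveloping coactions, and Hu and Vercruysse \cite{HV} replaced direct factors by quotients.

Two questions remain. Is there a partial Hopf-Galois theory with open domains, as for Weil's birational actions \cite{Weil}? Does it have a fundamental theorem, matching subgroups with intermediate rings? The two are related. Regular invariants cannot distinguish an algebraic group from a parabolic subgroup, so a full correspondence has to use rational functions, and on these the Hopf algebra coacts only partially.

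We answer both questions. Let $H$ have a bijective antipode and coact inner faithfully on a prime right Goldie algebra, with simple Artinian quotient ring $Q$. Then $Q$ carries what we call a {\sl local coaction}; let $T$ be its ring of coinvariants. Assume that the coaction is outer. If $Q$ is a skew field, this just means that only scalars commute with $T$. We prove that $Q$ is Galois over $T$ (Theorem~\ref{th:artin}), and that there is an inclusion preserving bijection
$$\{\hbox{right ideal coideals of }H\}\ \longleftrightarrow\ \{\hbox{simple Artinian rings between }T\hbox{ and }Q\}$$
(Theorem~\ref{th:main}). There is no finiteness, pointedness or semisimplicity assumption on $H$, and no flatness or closedness condition on the members of either set.

Earlier correspondences are restricted in other ways. Kharchenko's Galois theory of prime rings \cite{Kh} was extended to finite dimensional pointed Hopf algebras by Masuoka and Yanai \cite{MY}. For Hopf-Galois extensions of infinite degree there are bijections between admissible or closed objects, see \cite{Sch,MS} and, for separable field extensions, \cite{BVW}. Minimal actions of compact quantum groups on factors are treated in \cite{ILP,Tom}; Proposition~\ref{pr:rings} is the algebraic counterpart of those results. Closest to our theorem is Skryabin's work \cite{Sk}. For a residually finite dimensional $H$ with an Artinian quotient ring, he matches the module factor coalgebras of $H$ with the Artinian subalgebras of that ring which are invariant under the finite dual of $H$. The plan of our proof comes from Takeuchi's treatment of Picard-Vessiot theory \cite{Tak}: compare ideals of $H$ with subobjects of $Q\ot_TQ$, and then apply Sweedler's form of the Jacobson-Bourbaki theorem \cite{Sw}. What makes this work for noncommutative $H$ and $Q$ is Lemma~\ref{le:torsion}, which says that no $H$-module acquires torsion when we pass to fractions.

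Our hypotheses concern the coaction, and we do not claim that every Hopf algebra has one that satisfies them. We construct such coactions for function algebras and enveloping algebras, classical and quantized. Partial actions on ideals without unit are not treated.

In Section~\ref{se:1} we define local coactions and globalize the Galois ones. Outer coactions are the subject of Sections~\ref{se:2} and \ref{se:3}, and the correspondence is proved in Section~\ref{se:4}.

\section{Local coactions}\label{se:1}
Throughout, $k$ is a field, $\ot=\ot_k$, and algebras are unital. $H$ is a Hopf algebra over $k$, with counit $\epsilon$ and bijective antipode $S$, and $H^+=\Ker\epsilon$. We write $h_{(1)}\ot h_{(2)}$ for comultiplications and $\rho(r)=r_{[0]}\ot r_{[1]}$ for right coactions. Our reference for corings is \cite{BW}.

A {\sl local coaction} of $H$ on an algebra $A$ consists of an $A$-coring $(\Cc,\Delta,\varepsilon)$, a grouplike element $x\in\Cc$, and a left action of $H$ on $\Cc$ by $A$-bimodule maps, such that
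\begin{eqnarray}
&&\Delta(hc)=h_{(1)}c_{(1)}\ot_Ah_{(2)}c_{(2)},\qquad \varepsilon(hc)=\epsilon(h)\varepsilon(c);\label{eq:module}\\
&&\Ker\varepsilon=H^+\Cc,\label{eq:unit}
\end{eqnarray}
for all $h\in H$ and $c\in\Cc$. One should think of $\Cc$ as the functions on the domain of a partial action. Condition (\ref{eq:unit}) says that the neutral element acts everywhere, as the identity. Restriction to the domain is the map
$$\pi:A\ot H\to\Cc,\qquad \pi(a\ot h)=a\,hx.$$
The ring of {\sl coinvariants} is $T=\{a\in A~|~ax=xa\}$. The local coaction is {\sl Galois} if the coring morphism
$$\can:A\ot_TA\to\Cc,\qquad \can(a\ot a')=axa',$$
is bijective.

\begin{example}\label{ex:CJ}
Let $A$ be a right partial $H$-comodule algebra as in \cite{CJ}, with its coring $\Cc=(A\ot H)\rho(1_A)$ and grouplike element $x=\rho(1_A)$. Left multiplication on the second factor satisfies (\ref{eq:module}). Here $\pi$ is surjective, so $\Cc=Ax+H^+\Cc$, which gives (\ref{eq:unit}). The coinvariants and the canonical map are those of \cite[Sec.~5]{CJ}.
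\end{example}

\begin{example}\label{ex:res}
Let $R$ be a right $H$-comodule algebra, and let $\phi:R\to A$ be an algebra map that is a ring epimorphism, so that $A\ot_RA\cong A$. Make $A\ot H$ a right $R$-module by $(a\ot h)r=a\phi(r_{[0]})\ot hr_{[1]}$. Extending the $R$-coring $R\ot H$ along $\phi$, we obtain the $A$-coring
$$\Cc=A\ot_R(R\ot H)\ot_RA=(A\ot H)\ot_RA,$$
with grouplike element $x=(1\ot1)\ot1$. Left multiplication by $H$ satisfies (\ref{eq:module}), and (\ref{eq:unit}) holds because $\Cc/H^+\Cc=A\ot_RA$. We call this the {\sl restriction} of $\rho$ along $\phi$. The elements $hx$ generate $\Cc$ as a bimodule, and for $r\in R$ we have
\begin{equation}\label{eq:commute}
x\phi(r)=\phi(r_{[0]})\,r_{[1]}x,\qquad \phi(r)x=S^{-1}(r_{[1]})x\,\phi(r_{[0]}).
\end{equation}
For instance, let an affine algebraic group $G$ act on an affine variety $X$, and let $U\subset X$ be affine and open. The restriction along $\Oo(X)\to\Oo(U)$ is the ring of functions on $\{(u,g)\in U\times G~|~ug\in U\}$.
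\end{example}

\subsubsection*{Globalization}
We will use faithfully flat descent in the following form (see \cite[28.19]{BW}, with sides exchanged). Assume that $\can$ is bijective and that $A$ is faithfully flat as a right $T$-module. For a left $\Cc$-comodule $(M,\lambda)$, let $M_0=\{m\in M~|~\lambda(m)=x\ot_Am\}$. Then the multiplication map $A\ot_TM_0\to M$ is bijective.

\begin{theorem}\label{th:global}
Consider a Galois local coaction of $H$ on $A$, with $A$ faithfully flat as a right $T$-module. Then
$$B=\Bigl\{\sum a\ot h\in A\ot H~\Big|~\sum xa\ot h=\sum a\,h_{(1)}x\ot h_{(2)}\Bigr\}$$
is an $H$-Galois extension of $T$, faithfully flat as a right $T$-module. The map $\phi=A\ot\epsilon:B\to A$ is a ring epimorphism, and the given local coaction is the restriction along $\phi$.
\end{theorem}

\begin{proof}
$B$ is the kernel of a right $H$-colinear map, so it is a subcomodule of $A\ot H$, and $B^{{\rm co}H}=T\ot1$. It is a subalgebra: for $\sum a\ot h$ and $\sum a'\ot g$ in $B$,
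$$\sum xaa'\ot hg=\sum a\,h_{(1)}(xa')\ot h_{(2)}g=\sum aa'\,h_{(1)}g_{(1)}x\ot h_{(2)}g_{(2)}.$$
For $b\in B$ we have
\begin{equation}\label{eq:b}
b=\phi(b_{[0]})\ot b_{[1]}\quad\hbox{and}\quad x\phi(b)=\pi(b).
\end{equation}
By (\ref{eq:module}), $A\ot H$ is a left $\Cc$-comodule, with
\begin{equation}\label{eq:lambda}
\lambda(a\ot h)=a\,h_{(1)}x\ot_A(1\ot h_{(2)}),
\end{equation}
and $(A\ot H)_0=B$. By descent, the right $B$-linear map
\begin{equation}\label{eq:mu}
\mu:A\ot_TB\to A\ot H,\qquad \mu(a\ot b)=a\phi(b_{[0]})\ot b_{[1]},
\end{equation}
is bijective. Hence $A\ot_TB\ot_TN\cong(A\ot_TN)\ot H$, naturally in the left $T$-module $N$, and $B$ is right faithfully flat over $T$.

Apply $A\ot_T-$ to the canonical map $B\ot_TB\to B\ot H$. Under $\mu$, the result becomes the endomorphism $a\ot h\ot g\mapsto a\ot hg_{(1)}\ot g_{(2)}$ of $A\ot H\ot H$. This is bijective, so $B$ is $H$-Galois.

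Finally, we have isomorphisms
$$(A\ot H)\ot_BA\cong A\ot_TB\ot_BA\cong A\ot_TA\cong\Cc.$$
By (\ref{eq:b}), the composite sends $(a\ot h)\ot a'$ to $a(hx)a'$. It therefore preserves the coring structure, the grouplike element and the $H$-action. Dividing by the action of $H^+$ and using (\ref{eq:unit}), we see that the multiplication $A\ot_BA\to A$ is bijective.
\end{proof}

\begin{remark}
The same holds with ``left'' in place of ``right''. To see this, regard $\Cc$ as an $A^{\rm op}$-coring with the flipped comultiplication, and let $H^{\rm op}$ act through $S^{-1}$. By (\ref{eq:commute}), this takes restrictions to restrictions. In particular, every faithfully flat partial $H$-Galois extension in the sense of \cite{CJ} is the restriction of a unital $H$-Galois extension, whatever the dimension of $H$.
\end{remark}

\section{Outer coactions}\label{se:2}
From now on, $R$ is a right $H$-comodule algebra that is prime and right Goldie, for example a prime right Noetherian algebra or a right Ore domain. Its classical right quotient ring $Q$ is simple Artinian. For a right $R$-module $N$, every element of $N\ot_RQ$ has the form $n\ot s^{-1}$ with $s\in R$ regular. The kernel of $N\to N\ot_RQ$ consists of the elements killed by a regular element.

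Let $\Cc=(Q\ot H)\ot_RQ$ be the restriction of $\rho$ to $Q$, and let $T\subset Q$ be its ring of coinvariants. We call $\rho$ {\sl outer} if\\
1) the centralizer of $T$ in $Q$ is $k$;\\
2) $0$ and $Q$ are the only left ideals $N$ of $Q$ with $NT\subset N$.\\
The second condition is automatic if $R$ is a domain. In the next three lemmas, we assume that $\rho$ is outer.

\begin{lemma}\label{le:const}
Let $V$ be a vector space. Every $(Q,T)$-subbimodule of $Q\ot V$ has the form $Q\ot V'$, for a subspace $V'$ of $V$. The same holds for $(T,Q)$-subbimodules.
\end{lemma}

\begin{proof}
Outerness says that $Q$ is a simple $Q\ot T^{\rm op}$-module with endomorphism ring $k$. The first assertion is then the usual description of the submodules of an isotypic module. Taking annihilators in $Q$, we see that $Q$ is also simple as a $(T,Q)$-bimodule, again with endomorphism ring $k$.
\end{proof}

For a right $H$-module $V$, we make $Q\ot V$ a right $R$-module by $(q\ot v)r=qr_{[0]}\ot vr_{[1]}$. We put $\Cc_V=(Q\ot V)\ot_RQ$, so that $\Cc_H=\Cc$.

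\begin{lemma}\label{le:torsion}
For every right $H$-module $V$, the natural map $\pi_V:Q\ot V\to\Cc_V$ is an injective $(Q,T)$-bimodule map.
\end{lemma}

\begin{proof}
For $v\in V$, the map $H\to V$, $h\mapsto vh$, induces a $Q$-bimodule map $\Cc\to\Cc_V$ that sends $x$ to $\pi_V(1\ot v)$. So $\pi_V(1\ot v)$ commutes with $T$, and $\pi_V$ is a $(Q,T)$-bimodule map. By Lemma~\ref{le:const}, its kernel has the form $Q\ot V'$.

Let $v\in V'$. There is a regular $s\in R$ such that $s_{[0]}\ot vs_{[1]}=0$ in $R\ot V$. Applying the map $r\ot w\mapsto r_{[0]}\ot wS^{-1}(r_{[1]})$, we find
$$0=s_{[0]}\ot vs_{[2]}S^{-1}(s_{[1]})=s\ot v.$$
Hence $v=0$.
\end{proof}

For a $Q$-subbimodule $J$ of $\Cc$, let $J^c=\{h\in H~|~hx\in J\}$. The two lemmas show that $0^c=0$ and $\pi^{-1}(J)=Q\ot J^c$. Thus we have an injective $(Q,T)$-bimodule map
\begin{equation}\label{eq:inj1}
Q\ot H/J^c\to\Cc/J,\qquad q\ot\ol h\mapsto\ol{q\,hx}.
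\end{equation}
All $Q$-modules are flat. For two subbimodules $J_1$ and $J_2$, it follows that
\begin{equation}\label{eq:inj2}
H/J_1^c\ot H/J_2^c\to\Cc/J_1\ot_Q\Cc/J_2,\qquad \ol g\ot\ol h\mapsto\ol{gx}\ot\ol{hx},
\end{equation}
is injective as well.

\begin{lemma}\label{le:can}
Let $\Dd$ be a $Q$-coring with a grouplike element $y$ that commutes with $T$, and let $F=\{q\in Q~|~qy=yq\}$. Then $F$ is simple Artinian, and the map $Q\ot_FQ\to\Dd$, $q\ot q'\mapsto qyq'$, is injective.
\end{lemma}

\begin{proof}
Since $\Dd$ is flat over $Q$, the left $\Dd$-comodules form a Grothendieck category, and the forgetful functor is exact. The coaction $q\mapsto qy$ makes $Q$ a comodule of finite length, whose endomorphisms are the right multiplications by elements of $F$. Choose a simple subcomodule $\Sigma$. The $\Sigma$-isotypic part of the socle of $Q$ is a nonzero left ideal, stable under $F\supset T$, so it equals $Q$. Hence $Q\cong\Sigma^n$, and $F$ is simple Artinian.

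For any comodule $M$, the evaluation map
$$Q\ot_F\Hom^{\Dd}(Q,M)\cong\Sigma\ot_{\End^{\Dd}(\Sigma)}\Hom^{\Dd}(\Sigma,M)\to M$$
is the inclusion of the $\Sigma$-isotypic part of the socle of $M$. It remains to take $M=\Dd$, for which $\Hom^{\Dd}(Q,\Dd)=yQ\cong Q$.
\end{proof}

We call $\rho$ {\sl inner faithful} if no proper Hopf subalgebra $L$ of $H$ satisfies $\rho(R)\subset R\ot L$. The Hopf spin chains of Nill and Szlach\'anyi \cite{NS} provide coactions that are both inner faithful and outer.

\begin{example}\label{ex:chain}
Let $U$ be a Hopf algebra with bijective antipode, having a nondegenerate Hopf pairing with $H$. Let $H_n$ be a copy of $H$ for even $n\geq0$, and of $U$ for odd $n$. Put $R_{-1}=k$ and $R_0=H_0$. Comultiplication on the first factor makes $R_n=H_n\ot\cdots\ot H_0$ a left $H_n$-comodule algebra, with coinvariants $R_{n-1}$. Through the pairing, $R_n$ is a right $H_{n+1}$-module algebra, and we define $R_{n+1}=H_{n+1}\#R_n$. Inside $R_{n+1}$, the action is $r\cdot u=S(u_{(1)})ru_{(2)}$. Comultiplication on the last factor gives an inner faithful right coaction of $H$ on $R=\bigcup R_n$.

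Assume that each $R_n$ is a right Ore domain, with skew field of fractions $Q_n$. We claim that the coaction is outer. Suppose that $q\in Q_n$ commutes with $T$, where $n\geq0$. Then $q$ commutes with $H_{n+1}\subset T$. Consider the nonzero right ideal $N=\{s\in R_n~|~qs\in R_n\}$. For $s\in N$ and $u\in H_{n+1}$ we have $(qs)\cdot u=q(s\cdot u)$. So $N$ is stable under $H_{n+1}$, and is therefore an $H_n$-subcomodule. Being a nonzero Hopf module over $H_n$, it contains a coinvariant $s\neq0$. Then $qs$ is coinvariant too, and $q\in Q_{n-1}$. By induction, $q\in k$.
\end{example}

\begin{example}\label{ex:groups}
Let $k=\mathbb{C}$, and let $G$ be a connected affine algebraic group with Lie algebra $\mathfrak g$. Take $\{H,U\}=\{\Oo(G),U(\mathfrak g)\}$ in Example~\ref{ex:chain}, and filter $R_n$ by the degree in $\mathfrak g$. The associated graded ring is a polynomial ring over some $\Oo(G^m)$, so $R_n$ is a Noetherian domain.

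The same conclusion holds for $\{H,U\}=\{\Oo_v(G),U_v(\mathfrak g)\}$, with $G$ semisimple and simply connected and $v$ transcendental. Filter first by the degree in the generators $E_i$ and $F_i$, and then by the De Concini-Kac filtration. This yields an iterated skew polynomial and skew Laurent extension of $\Oo_v(G^m)$, which is a Noetherian domain (see \cite[Ch.~I.6 and I.8]{BG}). So all four Hopf algebras have inner faithful outer coactions on Ore domains.
\end{example}

\section{The canonical map}\label{se:3}
In the rest of the paper, $\rho$ is inner faithful and outer. The next result is the analogue of Artin's theorem that a field is Galois over the invariants of a finite group of automorphisms.

\begin{theorem}\label{th:artin}
1) $T$ is simple Artinian, and $\can:Q\ot_TQ\to\Cc$ is bijective.\\
2) $B=\{b\in Q~|~xb\in\im\pi\}$ is a subalgebra of $Q$ containing $R$ and $T$. The formula $\rho(b)=\pi^{-1}(xb)$ extends the coaction to $B$, and makes $B$ a faithfully flat $H$-Galois extension of $T$.
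\end{theorem}

\begin{proof}
1) By Lemma~\ref{le:can}, $T$ is simple Artinian and $\can$ is injective. Let $D=QxQ$ be its image, and put $L=D^c$. For $r\in R$ we have $\pi(\rho(r))=xr\in D$, so $\rho(R)\subset R\ot L$. We will show that $L$ is a Hopf subalgebra. Then $L=H$, and $D=\Cc$ because the elements $hx$ generate $\Cc$.

Clearly $1\in L$. If $g,h\in L$, then $ghx\in gD=Q(gx)Q\subset D$, so $L$ is a subalgebra. For $h\in L$, the element $\Delta(hx)=h_{(1)}x\ot_Qh_{(2)}x$ lies in $D\ot_QD$. Using (\ref{eq:inj2}) for the pairs $(D,0)$ and $(0,D)$, we find that $h_{(1)}\ot h_{(2)}$ lies in $L\ot H$ and in $H\ot L$. So $L$ is a subcoalgebra.

We are left with the antipode. For $h\in L$, write $\can^{-1}(hx)=h^{[1]}\ot_Th^{[2]}$. Then
$$h^{[1]}h^{[2]}=\epsilon(h)\quad\hbox{and}\quad h_{(1)}x\ot_Qh_{(2)}x=h^{[1]}x\ot_Qxh^{[2]}.$$
Since $H$ acts by bimodule maps, we have, in $\Cc\ot_Q\Cc$,
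$$x\ot hx=S(h_{(1)})h_{(2)}x\ot h_{(3)}x=h_{(2)}^{[1]}\bigl(S(h_{(1)})x\bigr)\ot xh_{(2)}^{[2]}.$$
The left hand side vanishes in $\Cc/D\ot_Q\Cc$. The class of the right hand side is the image of
$$z=\ol{S(h_{(1)})}\ot h_{(2)}^{[1]}\ot_Th_{(2)}^{[2]}$$
under the composite
$$H/L\ot Q\ot_TQ\longrightarrow\Cc/D\ot_TQ\cong\Cc/D\ot_QD\longrightarrow\Cc/D\ot_Q\Cc.$$
The first arrow is induced by (\ref{eq:inj1}), and the last one by $D\subset\Cc$. Both are injective, as $T$ and $Q$ are semisimple. Hence $z=0$. Multiplying the last two factors of $z$, we obtain $S(h)\in L$.

2) By 1), Theorem~\ref{th:global} gives a faithfully flat $H$-Galois extension $B'\subset Q\ot H$ of $T$. Since $\pi$ is injective, (\ref{eq:b}) shows that $\phi$ maps $B'$ injectively into $B$, and that $b'=\pi^{-1}(x\phi(b'))$ for $b'\in B'$. Conversely, suppose that $xb=\pi(y)$. The map $\pi$ is an injective morphism of left $\Cc$-comodules for the coaction (\ref{eq:lambda}), and $\Delta(xb)=x\ot_Qxb$. So $y\in B'$, and $\phi(y)=\varepsilon(\pi(y))=b$. Thus $\phi$ identifies $B'$ with $B$, and the coaction is as stated. Finally, $R\subset B$ by (\ref{eq:commute}).
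\end{proof}

A left coideal is a subspace $K$ of $H$ such that $h_{(1)}\ot h_{(2)}\in H\ot K$ for all $h\in K$. We put $B_K=\rho^{-1}(B\ot K)$.

\begin{proposition}\label{pr:rings}
The map $K\mapsto B_K$ is a bijection from the left coideals of $H$ to the $T$-subbimodules of $B$, and
\begin{equation}\label{eq:BK}
Q\rho(B_K)=Q\ot K,\qquad B_KB_{K'}=B_{KK'}.
\end{equation}
In particular, the rings between $T$ and $B$ correspond to the left coideal subalgebras of $H$.
\end{proposition}

\begin{proof}
For a left coideal $K$, the space $Q\ot K$ is a subcomodule for (\ref{eq:lambda}), and $(Q\ot K)_0=\rho(B_K)$. Descent gives the first formula, so $K\mapsto B_K$ is injective.

Let $N$ be a $T$-subbimodule of $B$. By Lemma~\ref{le:const}, the isomorphism (\ref{eq:mu}) maps $Q\ot_TN$ onto $Q\ot K$, for some subspace $K$. This $K$ is spanned by the elements $f(n_{[0]})n_{[1]}$, with $n\in N$ and $f\in B^*$, so it is a left coideal. Now $N\subset B_K$ and $Q\ot_TN=Q\ot_TB_K$, hence $N=B_K$.

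The second formula follows from
$$Q\rho(B_K)\rho(B_{K'})=(1\ot K)\,Q\rho(B_{K'})=Q\ot KK'.$$
Together with $B_k=T$, it implies the last statement.
\end{proof}

\begin{proposition}\label{pr:unique}
The action of $H$ on $\Cc\cong Q\ot_TQ$ identifies $H$ with the algebra of $Q$-bimodule endomorphisms of $Q\ot_TQ$. The Hopf algebra $H$ is determined by the ring extension $T\subset Q$.
\end{proposition}

\begin{proof}
Evaluation at $x$ identifies the bimodule endomorphisms with the elements $c\in\Cc$ that commute with $T$. For such $c$, the set $N=\{b\in B~|~cb\in\im\pi\}$ is a nonzero right ideal of $B$ and a $T$-subbimodule. By Proposition~\ref{pr:rings}, $N=B_K$, where $K$ is a nonzero left coideal with $KH=K$. Some $h\in K$ has $\epsilon(h)=1$, and then $1=h_{(2)}S^{-1}(h_{(1)})\in K$. So $1\in N$, and $c=\pi(y)$ with $y\in Q\ot H$. By Lemma~\ref{le:torsion}, $y$ commutes with $T$. Hence $y\in1\ot H$, and $c=gx$ for a unique $g\in H$.

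The comultiplication and counit of $H$ are recovered from those of $Q\ot_TQ$ by (\ref{eq:module}) and (\ref{eq:inj2}).
\end{proof}

\section{The Galois correspondence}\label{se:4}
Recall that a subbimodule $J$ of $\Cc$ is a coideal if $\varepsilon(J)=0$ and $\Delta(J)$ maps to zero in $\Cc/J\ot_Q\Cc/J$. In that case $\Cc/J$ is a coring.

\begin{proposition}\label{pr:ideals}
The maps $I\mapsto I\Cc$ and $J\mapsto J^c$ are inverse bijections between the right ideals of $H$ and the $Q$-subbimodules of $\Cc$. A right ideal $I$ is a coideal if and only if $I\Cc$ is a coideal.
\end{proposition}

\begin{proof}
Let $J$ be a subbimodule. By Theorem~\ref{th:artin}, $\Cc=QxQ$, so $J^c=\{h\in H~|~h\Cc\subset J\}$. This is a right ideal, and $J^c\Cc\subset J$. Conversely, write $c\in J$ as $\pi(y)s^{-1}$. Then $y\in\pi^{-1}(J)=Q\ot J^c$, so $c\in J^c\Cc$.

For a right ideal $I$, we have $\Cc/I\Cc\cong\Cc_{H/I}$. By Lemma~\ref{le:torsion}, $H/I$ embeds in this bimodule, which means that $(I\Cc)^c=I$.

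If $I$ is a coideal, then so is $I\Cc$, by (\ref{eq:module}). If $I\Cc$ is a coideal and $h\in I$, then $\epsilon(h)=\varepsilon(hx)=0$, and $h_{(1)}x\ot h_{(2)}x$ vanishes in $\Cc/I\Cc\ot_Q\Cc/I\Cc$. By (\ref{eq:inj2}), $h_{(1)}\ot h_{(2)}$ vanishes in $H/I\ot H/I$.
\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be a Hopf algebra with bijective antipode, with an inner faithful outer coaction on a prime right Goldie algebra. Let $Q$, $\Cc$, $T$ and $B$ be as above. For a right ideal coideal $I$ of $H$, put
$$F_I=\{q\in Q~|~xq-qx\in I\Cc\}.$$
\begin{enumerate}
\item $I\mapsto F_I$ is an isomorphism of ordered sets from the right ideal coideals of $H$ to the simple Artinian rings between $T$ and $Q$. Moreover, $Q\ot_{F_I}Q\cong\Cc/I\Cc$ as corings.
\item $Q$ is finitely generated over $F_I$, on the left or on the right, if and only if $H/I$ is finite dimensional. Then $Q$ is free of rank $\dim H/I$ on both sides.
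\item $F_I\cap B=B_K$, where $K=\{h\in H~|~h_{(1)}\ot\ol{h_{(2)}}=h\ot\ol1\hbox{ in }H\ot H/I\}$.
\item For a left coideal subalgebra $K$, the smallest simple Artinian subring of $Q$ containing $B_K$ is $F_{K^+H}$, where $K^+=K\cap H^+$.
\end{enumerate}
If $Q$ is a skew field, then {\rm(1)} describes all skew fields between $T$ and $Q$.
\end{theorem}

\begin{proof}
(1) Identify $\Cc$ with $Q\ot_TQ$. For a simple Artinian intermediate ring $F$, the kernel $J_F$ of $\Cc\to Q\ot_FQ$ is a coideal. Since $Q$ is faithfully flat over $F$, we have $F=\{q\in Q~|~xq-qx\in J_F\}$.

Conversely, let $J$ be a coideal, and put $F=\{q\in Q~|~xq-qx\in J\}$. By Lemma~\ref{le:can}, $F$ is simple Artinian and the surjection $Q\ot_FQ\to\Cc/J$ is injective. Hence $J=J_F$. So $F\mapsto J_F$ is an order isomorphism onto the set of coideals of $\Cc$, and we conclude by Proposition~\ref{pr:ideals}.

(2) Write $F=F_I$, $V=H/I$ and $\Dd=\Cc/I\Cc\cong Q\ot_FQ$. By Lemma~\ref{le:torsion}, $\pi_V:Q\ot V\to\Dd$ is injective. The $(T,Q)$-bimodule map
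$$\pi'_V:V\ot Q\to\Dd,\qquad \ol h\ot q\mapsto\ol{hx}\,q,$$
is injective on $V\ot1$, hence injective by Lemma~\ref{le:const}. If $Q$ is finitely generated over $F$ on one side, then $\Dd$ has finite length over $Q$ on that side, and $V$ is finite dimensional.

Now let $n=\dim V$ be finite. A regular $s\in R$ acts on $Q\ot V$ from the right by an injective left $Q$-linear map, which must be bijective. So $\pi_V$ is bijective. Next, $\im\pi'_V$ is stable under left multiplication by $R$, by (\ref{eq:commute}). A regular $s\in R$ acts injectively on this right $Q$-module of finite length, so $\im\pi'_V$ is stable under $s^{-1}$ as well. It is thus a subbimodule containing $\ol x$, and equals $\Dd$. We have shown that $Q\ot_FQ$ is free of rank $n$ over $Q$ on each side. Comparing lengths, we find that $Q\cong F^n$ on each side.

(3) For $b\in B$ we have $xb-bx=\pi(\rho(b)-b\ot1)$. By (\ref{eq:inj1}),
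\begin{equation}\label{eq:member}
b\in F_I\quad\Longleftrightarrow\quad\rho(b)-b\ot1\in Q\ot I.
\end{equation}
The right hand side says that $b_{[0]}\ot\ol{b_{[1]}}=b\ot\ol1$. By coassociativity and the counit property, this is equivalent to $\rho(b)\in B\ot K$.

(4) By (\ref{eq:BK}), the elements $\rho(b)-b\ot1$ with $b\in B_K$ generate $Q\ot K^+$ as a left $Q$-module. So (\ref{eq:member}) shows that $B_K\subset F_I$ if and only if $K^+\subset I$. The smallest right ideal coideal with this property is $K^+H$.
\end{proof}

Parts (3) and (4) give a meaning to the two maps of Takeuchi's correspondence \cite{Tak79} between coideal subalgebras and module factor coalgebras. They become intersection with $B$ and passage to the generated simple Artinian ring. They need not be inverse to each other, because a ring between $T$ and $Q$ need not be generated by elements of $B$.

\begin{example}
Take $H=\Oo(G)$ in Example~\ref{ex:groups}. The right ideal coideals of $H$ are the ideals of the closed subgroups of $G$. So the skew fields between $T$ and $Q$ correspond bijectively to the closed subgroups. If $F$ belongs to a proper parabolic subgroup $P$, then $F\neq T$, whereas $F\cap B=T$ because $\Oo(G/P)=\mathbb{C}$. Thus $P$ is invisible in the Hopf-Galois extension $T\subset B$, and is detected by the local coaction on $Q$.
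\end{example}

\end{document}
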